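\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Area}{Area}
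\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\aj}{aj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}

\title[Cohomology and the Gonality Gap]{Cohomology of Cluster Integrable Systems\\ and the Gonality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The curves with Newton polygon $\Delta$ and fixed generic points at infinity have a relative compactified Jacobian $\cJ_\Delta$, the phase space of a cluster integrable system. Its Euler characteristic counts rational curves, and Graber, Hu and Zaslow expressed its $\chi_y$-genus through rulings of a Legendrian link. For every $\Delta$, we compute the mixed Hodge numbers of $\cJ_\Delta$ in all weights below twice the gonality of the curves. The answer is a product of G\"ottsche type, multiplied by the Poincar\'e series of the Koszul homology of power sums weighted by the edges of $\Delta$. Almost everything cancels in the $\chi_y$-genus, and this proves the gonality gap conjecture of Graber, Hu and Zaslow. The range is sharp for plane curves.

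For polygons of lattice width two, which include the relativistic Toda and XXZ chains and all polygons of genus two, we compute the mixed Hodge numbers in every weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

Let $\Delta\subset\bR^2$ be a convex lattice polygon with $g\geq 1$ interior lattice points and $b$ lattice points on its boundary. The curves with Newton polygon $\Delta$ that meet the toric boundary in $b$ fixed generic points form an affine space of dimension $g$. Their compactified Jacobians sweep out a holomorphic symplectic variety $\cJ_\Delta$ of dimension $2g$, the spectral form of the integrable system that Goncharov-Kenyon \cite{GK} attach to a dimer model. Graber-Hu-Zaslow \cite{GHZ} used mirror symmetry to cut $\cJ_\Delta$ into cells labeled by rulings. This computes its Euler characteristic, which is the number of rational curves in the family, and its $\chi_y$-genus. They also observed that the number of rulings of small cogenus seems to depend only on the area of $\Delta$, and they conjectured that this holds for every cogenus below the gonality of the curves.

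On a K3 surface, the argument of Yau-Zaslow \cite{YZ} leads to much more than an Euler characteristic. The relative Jacobian has the cohomology of a Hilbert scheme of points, which is a Fock space. In the toric setting, a heuristic version of that argument appears in \cite[Example A.3]{GHZ}, for Euler characteristics in genus one and in one case of genus two. Our subject is the cohomology itself. It is not pure and it may have an odd part, so the number of cells of each shape does not determine it.

\begin{example}\label{ex:intro}
The quadrilaterals
\[\conv\{(0,0),(0,1),(3,0),(2,-1)\}\quad\text{and}\quad\conv\{(0,0),(0,1),(3,0),(3,-1)\}\]
have $g=2$, the same ruling polynomial, and nine rational curves each. We will see that the Poincar\'e polynomials of $\cJ_\Delta$ are $1+3t^2+5t^4$ and $1+3t^2+t^3+6t^4$, respectively.
\end{example}

To state the results we need some notation.
\begin{itemize}
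\item $\gamma$ is the gonality of a general curve with Newton polygon $\Delta$. It equals the lattice width of $\Delta$, apart from some explicit triangles where it is one less \cite{Ka,CC}.
\item $\MH(Y)=\sum\dim\Gr^W_{2w}H^k(Y)\,t^kq^w$ is the mixed Hodge polynomial of a variety $Y$. The cohomology of $\cJ_\Delta$ is of Hodge-Tate type, and it also carries the perverse filtration $P$ of the integrable system. We put
\[\sH_\Delta(t,q,s)=\sum_{k,w,p}\dim\Gr^W_{2w}\Gr^P_pH^k(\cJ_\Delta)\;t^kq^ws^p,\]
so that $\MH(\cJ_\Delta)=\sH_\Delta(t,q,1)$.
\item $v_1,\dots,v_b\in\bZ^2$ are the primitive inner normals of the $b$ unit segments of $\partial\Delta$. For $j\geq1$, the vector-valued power sum
\[\mathbf p_j=v_1u_1^j+\dots+v_bu_b^j\]
has two components in $\bC[u_1,\dots,u_b]$. Let $H_{l,d}$ be the part of degree $d$ of the $l$th Koszul homology of the components of $\mathbf p_1,\mathbf p_2,\dots$, and put
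\[\sK_\Delta(t,y)=\sum_{l,d}\dim H_{l,d}\;t^{2d-l}y^d.\]
\end{itemize}
Finally, set
\begin{equation}\label{eq:Z}
\sZ_\Delta(t,q,s)=(1-t^2qs)\,\sK_\Delta(t,qs)\prod_{j\geq1}\frac{1}{(1-t^{2j}q^js^{j+1})(1-t^{2j}q^{j+1}s^j)}.
\end{equation}

\vskip0.1in
\noindent{\bf Main Theorem.} (See Theorem \ref{thm:main}.) \emph{The coefficients of $q^ws^p$ in $\sH_\Delta$ and $\sZ_\Delta$ agree whenever $w<\gamma$ or $p<\gamma$. In particular,}
\[\MH(\cJ_\Delta)\equiv\sZ_\Delta(t,q,1)\pmod{q^\gamma}.\]
\vskip0.1in

At $t=-1$ and $s=1$, the two towers of odd Koszul generators cancel the two infinite products in \eqref{eq:Z}, leaving $(1-q)^{2-b}$. This cancellation is the gap. Following \cite{GHZ}, let $A_\Delta(x)$ be the polynomial whose coefficient of $x^\delta$ is the number of rulings of genus $g-\delta$, and let $B(x)=(1+\sqrt{1+4x})/2$.

\vskip0.1in
\noindent{\bf Theorem.} (See Theorem \ref{thm:gap}.) \emph{The gonality gap conjecture \cite[Conjecture 6.25]{GHZ} holds:}
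\[A_\Delta(x)\equiv B(x)^{2\Area(\Delta)}\pmod{x^\gamma}.\]
\vskip0.1in

For plane curves of any degree, neither congruence holds to higher order. The Main Theorem says least when $\gamma=2$, and in that case a variant of the method reaches all weights.

\vskip0.1in
\noindent{\bf Theorem.} (See Theorem \ref{thm:two}.) \emph{If $\Delta$ has lattice width two, then $\MH(\cJ_\Delta)$ is the coefficient of $s^g$ in
\[\frac{\sK'_\Delta(t,qs)}{(1-s)(1-t^2q^2s)},\]
where $\sK'_\Delta$ records the Koszul homology of the two linear forms $\mathbf p_1$ on an explicit complete intersection of quadrics.}
\vskip0.1in

The proof of the Main Theorem has three steps. First, every subscheme of the torus of length less than $\gamma$ imposes independent conditions on our curves. Second, it follows that the relative Hilbert schemes of fewer than $\gamma$ points are built from Hilbert schemes of the torus. We compute how the pieces are glued by taking residues of explicit currents, and the residues are the power sums $\mathbf p_j$. This determines $\sH_\Delta$ modulo $s^\gamma$. Third, we use the rulings to show that $\sH_\Delta$ is symmetric in $q$ and $s$.

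\begin{remark}
Each step has predecessors. The first follows the method of Reider \cite{Re}, and is close in spirit to the gonality computations of Kawaguchi \cite{Ka} and Castryck-Cools \cite{CC}. For projective moduli spaces of one-dimensional sheaves, whose cohomology is pure, stable Betti numbers were found by Yuan \cite{Yu}, and Pi-Shen-Si-Zhang \cite{PSSZ} found stable perverse numbers by comparison with Hilbert schemes of the surface. In the third step we borrow Mellit's deduction of curious hard Lefschetz from a cell decomposition \cite{Me}, and Beauville's use of multiplication on an abelian variety to produce a grading \cite{Be}. The resulting symmetry is a logarithmic analogue of the identity between perverse and Hodge numbers of Shen-Yin \cite{SY}; see also Schnell \cite{Sc} and, for surfaces, Harder \cite{Ha}.
\end{remark}

\begin{remark}
We do not determine the middle weights when the lattice width is at least three. We also neither use nor address the conjectured equality of ruling polynomials with refined tropical counts \cite[Conjecture 6.22]{GHZ}. On the tropical side, coefficients of small codegree were studied for interior point conditions in \cite{BJ}. For boundary conditions they are related by Mikhalkin's theorem \cite{Mi} to real rational curves of nearly maximal quantum index, on which see \cite{Pa}.
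\end{remark}

Section \ref{sec:setup} fixes the set-up and states the results that we quote. The three steps occupy Sections \ref{sec:interp}, \ref{sec:currents} and \ref{sec:weights}. Section \ref{sec:two} treats lattice width two, and Section \ref{sec:examples} works out examples.

\section{Set-up and Background}\label{sec:setup}

We work over $\bC$ and take cohomology with complex coefficients.

\subsection{The Linear System}
Let $T=(\bC^*)^2$, with coordinates $z,\zeta$ and monomials $\chi^e$, $e\in\bZ^2$. Let $\bP$ be a smooth projective toric surface resolving the toric surface of $\Delta$. Let $D=\bP\setminus T$, and let $L$ be the nef line bundle defined by $\Delta$. Then $L^2=2\Area(\Delta)=2g-2+b$. The subspace $V=H^0(K_\bP+L)\subset H^0(L)$ is spanned by the monomials interior to $\Delta$.

Fix $f_0\in H^0(L)$ whose restriction to $D$ vanishes exactly at $b$ distinct smooth points $p_1,\dots,p_b$ of $D$, with $p_i$ on the divisor of the ray through $v_i$. We take these points generic. In particular they are generic in the sense of \cite[\S6.4]{GHZ}, and no proper nonempty subset of them is cut out on $D$ by a curve. Put $\cB=f_0+V$. Every component of a curve $C$ in $\cB$ meets $D$, so $C$ is integral. It is smooth at each $p_i$. We write $\cC\to\cB$ for the universal curve, $\cC_\circ\subset\cC$ for its part in $T$, and $\pi:\cJ=\cJ_\Delta\to\cB$ for the relative compactified Jacobian. Twisting by $p_1$ identifies the Jacobians of different degrees.

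Blow up the $p_i$ and remove the strict transform of $D$. The result is a surface
\[U=T\sqcup E_1\sqcup\dots\sqcup E_b,\qquad E_i\cong\bC,\qquad \ord_{E_i}\chi^e=\langle e,v_i\rangle,\]
on which $\sigma_U=d\log z\wedge d\log\zeta$ is regular and nowhere zero. The curves of $\cB$ lift isomorphically to complete curves in $U$, with $C\cdot E_i=1$.

\subsection{The Symplectic Form}
As a moduli space of stable sheaves with compact support on $U$, the variety $\cJ$ is smooth of dimension $2g$ and carries Mukai's symplectic form $\sigma$; see \cite{Mu,Bo} and \cite[Appendix C]{GHZ}. A regular form on a smooth variety is \emph{logarithmic} if it has logarithmic poles on a normal crossing compactification. This property is preserved by pullback, and the class of a logarithmic two-form lies in $F^2H^2$ \cite{De}.

\begin{lemma}\label{lem:sigma}
The form $\sigma$ is logarithmic. On the degree-zero Jacobians of the smooth curves, $[2]^*\sigma=2\sigma$.
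\end{lemma}

\begin{proof}
Mukai's trace pairing of Kodaira-Spencer classes defines a two-form on the base of any flat family of compactly supported sheaves on $U$. It is additive in exact sequences, and we normalize it so that for a family of points it is the pullback of $\sigma_U$; see \cite[Chapter 10]{HL}. It vanishes for the family $\cO_C$, because the Kodaira-Spencer classes are represented by maps $\cO(-C)\to\cO$ of the two-term resolution and so have zero Yoneda products. It also vanishes for the family of points $p_1$, which lie on the curve $E_1$.

Over the locus of smooth curves, let $\aj_n$ send $(a_1,\dots,a_n)\in C^n$ to $\cO_C(\sum a_k-np_1)$. We conclude that $\aj_n^*\sigma=\sum_k\pr_k^*\sigma_U$. The map $\aj_g$ is dominant and generically finite. Having at most a logarithmic pole along a divisor can be checked after a finite extension of the function field, so $\sigma$ is logarithmic. The second claim follows from $[2]\circ\aj_g(a)=\aj_{2g}(a,a)$.
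\end{proof}

\subsection{Hilbert Schemes}\label{sec:hilb}
Let $\IC_p$ be the intersection complex on $\cB$ extending the local system $\bigwedge^pH^1(C)$, placed in degree zero. Since $\cJ$ is smooth and the curves are integral and locally planar, the theorem of Migliorini-Shende \cite{MS} and Maulik-Yun \cite{MY} applies. It says that the relative Hilbert schemes $\pi_n:\cC^{[n]}\to\cB$ have smooth total spaces, and that
\begin{equation}\label{eq:support}
R\pi_*\bC\cong\bigoplus_p\IC_p[-p],\qquad R\pi_{n*}\bC\cong\bigoplus_{p+j\leq n}\IC_p[-p-2j](-j).
\end{equation}
These are isomorphisms of Hodge modules, because a pure Hodge module with strict support $\cB$ is determined by its restriction to an open set \cite{Sa}. We normalize $P$ by $\Gr_p^PH^k(\cJ)=H^{k-p}(\cB,\IC_p)$. Then
\begin{equation}\label{eq:macdonald}
\sum_n\MH(\cC^{[n]})\,s^n=\frac{\sH_\Delta(t,q,s)}{(1-s)(1-t^2qs)}.
\end{equation}

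We also need the Hilbert schemes of the torus. The space $H^*(T)$ has basis $1,\theta_1,\theta_2,\theta_1\theta_2$, where $\theta_1=\frac{1}{2\pi i}d\log z$ and $\theta_2=\frac1{2\pi i}d\log\zeta$. Let $\bF$ be the free graded-commutative algebra on symbols $\fa_j(\phi)$, for $j\geq1$ and $\phi$ in this basis. We give $\fa_j(\phi)$
\[\text{degree }2j-2+\deg\phi,\qquad\text{weight }j-1+\deg\phi,\qquad\text{length }j.\]
For $m=j_1+\dots+j_\ell$, let $\Gamma^T\subset T^\ell\times T^{[m]}$ be the closure of the set of $(a_1,\dots,a_\ell,Z)$ such that the $a_k$ are distinct and $Z$ has length $j_k$ at $a_k$. It is irreducible of dimension $m+\ell$. By G\"ottsche-Soergel, Nakajima and de Cataldo-Migliorini \cite{GS,Na,dCM}, the map
\begin{equation}\label{eq:nakajima}
\fa_{j_1}(\phi_1)\cdots\fa_{j_\ell}(\phi_\ell)\longmapsto\pr_*\big([\Gamma^T]\wedge(\phi_1\boxtimes\dots\boxtimes\phi_\ell)\big)
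\end{equation}
is an isomorphism from the part of $\bF$ of length $m$ onto $H^*(T^{[m]})$. It carries the elements of weight at most $w$ onto $W_{2w}$.

\subsection{Rulings}\label{sec:rulings}
As in \cite{GHZ}, only rulings with connected ruling surface contribute, and we consider only those. By \cite[Theorem 6.16 and Proposition 6.20]{GHZ}, there is a decomposition into locally closed cells
\begin{equation}\label{eq:cells}
\cJ=\coprod_\rho\cJ^\rho,\qquad\cJ^\rho\cong(\bC^*)^{2g(\rho)}\times\bC^{r(\rho)},\qquad g(\rho)+r(\rho)=g,
\end{equation}
where $g(\rho)$ is the genus of the ruling $\rho$. Thus $A_\Delta(x)=\sum_\rho x^{r(\rho)}$.

The cells can be ordered so that each initial union is closed. Indeed, the ruling of a point of $\cJ$ records exactly the isomorphism classes of the restrictions of the mirror constructible sheaf to finitely many strips \cite[\S\S6.3--6.4]{GHZ}. When an object specializes to a non-isomorphic one, its automorphism group grows in dimension. So it suffices to order the rulings by decreasing total dimension of the automorphism groups of these restrictions.

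We use rulings only in Section \ref{sec:weights} and in the examples.

\section{Interpolation and Gonality}\label{sec:interp}

A general fiber of a pencil of degree $\gamma$ on a curve fails to impose independent conditions on the canonical series, which is cut out by $V$. We show that no shorter subscheme of $T$ fails, whether or not it lies on a smooth curve of the linear system.

\begin{proposition}\label{prop:interp}
If $Z\subset T$ has length $m<\gamma$, then $V\to H^0(\cO_Z)$ is surjective. Consequently $\cC_\circ^{[m]}\to T^{[m]}$ is a bundle of affine spaces of dimension $g-m$.
\end{proposition}

\begin{proof}
Suppose that $Z$ is a counterexample of least length $m$. Since $V$ contains a monomial, $m\geq2$. Let $C$ be a general curve in $|L|$. Its gonality is $\gamma\geq m+1$.

\emph{Step 1: $L^2>4m$.} Suppose that $m=2$. The three monomials of a unimodular triangle separate all subschemes of $T$ of length two, so the interior points of $\Delta$ are collinear. Then $C$ is elliptic or hyperelliptic, contrary to $\gamma\geq3$. Hence $m\geq3$.

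Some monomial has degree $\lw(\Delta)$ on $C$, where $\lw$ denotes lattice width, so $\gamma\leq\lw(\Delta)$. By Fejes T\'oth-Makai \cite{FM} we have $L^2\geq\frac34\lw(\Delta)^2$, with equality only if $\Delta$ is equivalent to a multiple of $\Upsilon=\conv\{(1,0),(0,1),(-1,-1)\}$. Therefore
\[L^2-4m\geq\tfrac34(m+1)^2-4m=\tfrac14(3m-1)(m-3)\geq0.\]
If $L^2=4m$, then $m=3$ and $\Delta\cong2\Upsilon$. But then $g=4$, so $\gamma\leq3$, a contradiction.

\emph{Step 2: a destabilizing polygon.} By the minimality of $Z$, the Serre construction gives a vector bundle $\cE$ with
\[0\to\cO\to\cE\to I_Z(L)\to0,\]
and $c_1(\cE)^2>4c_2(\cE)$ by Step 1. Bogomolov's theorem provides an exact sequence
\[0\to\cO(L-G)\to\cE\to I_{Z'}(G)\to0\]
with $Z'$ finite and $L-2G$ in the open positive cone. (See \cite{La} for both statements.) So $G\cdot(L-G)\leq m$, and $2G\cdot L<L^2$ because $L$ is nef and big.

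The composite $\cO\to\cE\to\cO(G)$ is nonzero. Otherwise the section of $\cE$, which has finitely many zeros, would trivialize $\cO(L-G)$, contrary to $2G\cdot L<L^2$. The composite vanishes on $Z$, so $G$ is not trivial.

Let $D'$ be a component of $D$. Since $Z$ misses $D'$, the bundle $\cE|_{D'}$ is an extension of $L|_{D'}$ by $\cO$, and so is globally generated. It maps nontrivially to $\cO(G)|_{D'}$, whence $G\cdot D'\geq0$. Thus $G$ is nef. It corresponds to a lattice polygon or segment $Q$, which is not a point, and $G\cdot L>0$. The Hodge index theorem gives $G^2L^2\leq(G\cdot L)^2<\frac12(G\cdot L)L^2$. We now have
\begin{equation}\label{eq:reider}
2G^2<G\cdot L,\qquad G\cdot L-G^2\leq m,\qquad\text{and hence}\quad G\cdot L<2m.
\end{equation}

\emph{Step 3: a pencil of small degree.} Suppose that two lattice points of $Q$ differ by $2e\neq0$. Then $\chi^{2e}$ has degree at most $G\cdot L$ on $C$, so $2\gamma<2m$, which is false. Therefore $Q$ has at most four lattice points, and it is primitive if it is a segment.

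If $Q$ has no interior lattice point, Pick's formula gives $h^0(G)=G^2+2$. The sections of $G$ restrict injectively to $C$, as $(G-L)\cdot L<0$. Imposing $G^2$ points gives $\gamma\leq G\cdot L-G^2\leq m$, which is false.

In the remaining case $Q\cong\Upsilon$. We may take its vertices $e_1,e_2,e_3$ to have sum zero. Here $G^2=3$, and
\[\deg\chi^{e_k}|_C=\sum_i\max(0,-\langle e_k,v_i\rangle),\qquad G\cdot L=\sum_i\max_k(-\langle e_k,v_i\rangle).\]
For each $i$, at most two of the numbers $-\langle e_k,v_i\rangle$ are positive. Summing over $k$ gives $3\gamma\leq2G\cdot L$. By \eqref{eq:reider} we have $\gamma\geq m+1\geq G\cdot L-2$, so $G\cdot L\leq6$. This contradicts $2G^2<G\cdot L$.
\end{proof}

\section{Computation via Currents}\label{sec:currents}

The variety $\cC^{[n]}$ is stratified by the lengths of a subscheme at the points $p_i$. For $n<\gamma$, Proposition \ref{prop:interp} gives the cohomology of each stratum. To find the differentials of the Gysin spectral sequence, we lift the classes \eqref{eq:nakajima} to currents.

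\subsection{A Residue Formula}
Call a smooth closed curve $E\subset U$ a \emph{section} if it meets each curve $C$ of $\cB$ in a single reduced point $p_E$. Then $C$ is smooth at $p_E$. The $E_i$ are sections, and $p_{E_i}=p_i$.

Call a form $\phi$ \emph{admissible} if it is $1$, or $\theta_1\theta_2$, or $\frac1{2\pi i}d\log h$ for a rational function $h$ on $U$ whose divisor is a combination of disjoint sections. Put $\res_E\phi=\ord_Eh$ in the last case. In the first two cases $\phi$ is regular on $U$, and we put $\res_E\phi=0$.

Take admissible forms $\phi_1,\dots,\phi_\ell$, positive integers $j_1,\dots,j_\ell$, and a nonnegative combination $\sD$ of points $p_E$. Put $n=\sum j_k+\deg\sD$. Let $\Gamma\subset U^\ell\times\cC^{[n]}$ be the closure of the set of tuples
\[\Big(a_1,\dots,a_\ell,\ \sD+\sum j_ka_k\subset C\Big),\]
where the $a_k$ are smooth points of $C$. It is irreducible of dimension $g+\ell$ and proper over $\cC^{[n]}$. Define
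\[\big\langle\fa_{j_1}(\phi_1)\cdots\fa_{j_\ell}(\phi_\ell)\,\big|\,\sD\big\rangle=\pr_*\big([\Gamma]\wedge(\phi_1\boxtimes\dots\boxtimes\phi_\ell)\big).\]

\begin{lemma}\label{lem:residue}
This is a well-defined current on $\cC^{[n]}$, of degree $2(n-\ell)+\sum\deg\phi_k$. It is graded-symmetric in the symbols $\fa_{j_k}(\phi_k)$, and
\[d\Big\langle\prod_k\fa_{j_k}(\phi_k)\,\Big|\,\sD\Big\rangle=\sum_{k,E}(-1)^{\deg\phi_1+\dots+\deg\phi_{k-1}}\res_E(\phi_k)\Big\langle\prod_{k'\neq k}\fa_{j_{k'}}(\phi_{k'})\,\Big|\,\sD+j_kp_E\Big\rangle.\]
\end{lemma}

\begin{proof}
Work near a point of $\Gamma$, and let $I$ be the set of $k$ for which $a_k$ is a smooth point of the curve. The part of the subscheme near the smooth points is the divisor $\sD+\sum_{k\in I}j_ka_k$. It depends regularly on those $a_k$, and it is disjoint from the rest of the subscheme. So $\Gamma$ is locally a product $\Gamma'\times\prod_{k\in I}\mathbb D_k$. Here the analytic variety $\Gamma'$ records the curve, the other points and the rest of the subscheme, and $\mathbb D_k$ is a disc with coordinate $\epsilon_k$ recording $a_k$.

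For $k\notin I$ the form $\phi_k$ is regular at $a_k$. If $a_k$ lies on a polar curve $E$ of $\phi_k$, we take $\epsilon_k$ to be a local equation of $E$. Then $\phi_k$ is the sum of $\res_E(\phi_k)\frac{d\epsilon_k}{2\pi i\epsilon_k}$ and a closed holomorphic form. Hence the integrand is locally integrable. The formula for $d$ follows from $d[\Gamma']=0$ and $d\big(\frac{d\epsilon}{2\pi i\epsilon}\big)=\delta_0$, because $\{\epsilon_k=0\}$ is the variety $\Gamma$ attached to the remaining points and the divisor $\sD+j_kp_E$. The degree and the symmetry are clear from the definition.
\end{proof}

\subsection{From Currents to Mixed Hodge Numbers}
We will use the next lemma twice. It has the advantage that weights need only be checked on the strata.

\begin{lemma}\label{lem:compare}
Let $Y=Y_{\geq0}\supset Y_{\geq1}\supset\cdots$ be closed subvarieties of a smooth variety, such that $Y_r=Y_{\geq r}\setminus Y_{\geq r+1}$ is smooth of pure codimension $r$. Let $K=\bigoplus_rK_r$ be a finite-dimensional complex with $dK_r\subset\bigoplus_{r'>r}K_{r'}$. Suppose that each $K_r$ has a weight grading, and that $d$ preserves weights.

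Let $\Phi$ be a chain map from $K$ to the currents on $Y$. Suppose that for $a\in K_r$, the restriction of $\Phi(a)$ to $Y\setminus Y_{\geq r+1}$ is the pushforward of a closed current $\Phi_r(a)$ on $Y_r$. Suppose also that $\Phi_r$ induces an isomorphism $K_r\to H^{*-2r}(Y_r)$ carrying the elements of weight at most $w$ onto $W_{2w-2r}$. Then $\MH(Y)$ is the Poincar\'e polynomial of $H^*(K)$ by degree and weight.
\end{lemma}

\begin{proof}
Currents form a resolution of the constant sheaf. Map it to an injective resolution, and filter the global sections of the latter by supports in the $Y_{\geq r}$. This gives the Gysin spectral sequence of mixed Hodge structures
\[\bigoplus_rH^{*-2r}(Y_r)(-r)\Longrightarrow H^*(Y).\]
The map $\Phi$ respects the filtrations. So it induces a map to this spectral sequence from that of $K$, whose first page is $K$ itself. By hypothesis this map is an isomorphism on the first page and identifies the weight filtrations there. On both sides the later pages are subquotients of the first, with the induced weight filtrations. So the same holds on the last page.
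\end{proof}

\subsection{The Koszul Model}
Let $\bK=\bF\otimes\bC[u_1,\dots,u_b]$, where each $u_i$ has degree $2$, weight $1$ and length $1$. Let $d$ be the derivation of $\bK$ with
\[\big(d\fa_j(\theta_1),\,d\fa_j(\theta_2)\big)=\mathbf p_j\]
that kills the other generators. It preserves weight and length. As a complex, $\bK$ is the tensor product of the Koszul complex of the $\mathbf p_j$ with the polynomial ring on the $\fa_j(1)$ and the $\fa_j(\theta_1\theta_2)$. So the Poincar\'e series of $H^*(\bK)$ by degree, weight and length is
\begin{equation}\label{eq:model}
\sK_\Delta(t,qs)\prod_{j\geq1}\frac1{(1-t^{2j-2}q^{j-1}s^j)(1-t^{2j}q^{j+1}s^j)}=\frac{\sZ_\Delta(t,q,s)}{(1-s)(1-t^2qs)}.
\end{equation}
For a monomial $\mu=\prod u_i^{n_i}$, write $\sD_\mu=\sum n_ip_i$ and $|\mu|=\sum n_i$.

\begin{proposition}\label{prop:perverse}
$\sH_\Delta\equiv\sZ_\Delta\pmod{s^\gamma}$.
\end{proposition}

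\begin{proof}
Fix $n<\gamma$. Let $Y=\cC^{[n]}$, and let $K$ be the part of $\bK$ of length $n$. For monomials $a\in\bF$ and $\mu\in\bC[u]$, put $\Phi(a\mu)=\langle a\mid\sD_\mu\rangle$. Since $(\res_{E_i}\theta_1,\res_{E_i}\theta_2)=v_i$, Lemma \ref{lem:residue} says that $\Phi$ is a chain map.

Let $K_r$ be spanned by the $a\mu$ with $|\mu|=r$. Let $Y_{\geq r}$ consist of the subschemes whose lengths at the $p_i$ add up to at least $r$. Put $m=n-r$. Then $Y_r$ is a disjoint union of copies of $\cC_\circ^{[m]}$, one for each $\mu$ with $|\mu|=r$, embedded by $Z\mapsto Z+\sD_\mu$. Away from $Y_{\geq r+1}$, the current $\Phi(a\mu)$ is the pushforward of $\langle a\mid0\rangle$ from the copy labeled $\mu$.

By Proposition \ref{prop:interp}, the map $\cC_\circ^{[m]}\to T^{[m]}$ is a bundle of affine spaces of dimension $g-m$. The preimage of $\Gamma^T$ in $T^\ell\times\cC_\circ^{[m]}$ is therefore reduced and irreducible of dimension $g+\ell$. It contains the part of $\Gamma$ over $\cC_\circ^{[m]}$, which is closed and has the same dimension, so the two are equal. Thus the class of $\langle a\mid0\rangle$ on $\cC_\circ^{[m]}$ is the pullback of the class \eqref{eq:nakajima}.

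The hypotheses of Lemma \ref{lem:compare} now hold. So $\MH(\cC^{[n]})$ is the coefficient of $s^n$ in \eqref{eq:model}, and we conclude by \eqref{eq:macdonald}.
\end{proof}

\section{From Perversity to Weight}\label{sec:weights}

\subsection{Two Lefschetz Operators}
The argument for the following lemma is Mellit's \cite{Me}. In our case the nondegeneracy that it requires on each cell comes from a dimension count.

\begin{lemma}\label{lem:chl}
The cohomology of $\cJ$ is of Hodge-Tate type. For all $j\geq0$ and all $k$, the map
\[\sigma^j:\Gr_F^{g-j}H^k(\cJ)\to\Gr_F^{g+j}H^{k+2j}(\cJ)\]
is an isomorphism.
\end{lemma}

\begin{proof}
By Poincar\'e duality it suffices to prove the same statements for $H_c^*$. Consider a cell $Y\cong(\bC^*)^{2h}\times\bC^r$ of \eqref{eq:cells}, with $h+r=g$. By Lemma \ref{lem:sigma} the form $\sigma|_Y$ is logarithmic, so it is the pullback of an invariant two-form on $(\bC^*)^{2h}$. The cell has codimension $r$, so $\sigma|_Y$ has rank at least $2g-2r=2h$. Hence the invariant form is nondegenerate.

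The space $H_c^*(Y)$ is a free module over the exterior algebra $H^*(Y)$, on one generator of type $(r,r)$. The Lefschetz property of a nondegenerate two-form on an exterior algebra now gives both statements for $H_c^*(Y)$, with center $r+h=g$.

Order the cells as in Section \ref{sec:rulings}. Cup product with $\sigma\in F^2H^2(\cJ)$ commutes with the long exact sequences in $H_c^*$, and $\Gr_F$ is exact on mixed Hodge structures. Induction and the five lemma finish the proof.
\end{proof}

\begin{lemma}\label{lem:split}
There is a decomposition of mixed Hodge structures $H^k(\cJ)=\bigoplus_pH^k_{(p)}$ that splits $P$ and satisfies $\sigma\cdot H^k_{(p)}\subset H^{k+2}_{(p+1)}$.
\end{lemma}

\begin{proof}
Take the graph of $[2]$ over the smooth curves, and let $\Sigma$ be a resolution of its closure in $\cJ\times_\cB\cJ$. The projections $\pr_1,\pr_2:\Sigma\to\cJ$ are proper, and $\pr_1$ is birational. Put $\psi=\pr_{1*}\pr_2^*$. This is an endomorphism of the mixed Hodge structure $H^k(\cJ)$.

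It comes from an endomorphism of $R\pi_*\bC$, so it preserves $P$. By \eqref{eq:support}, it acts on $\Gr_p^P$ through an endomorphism of $\IC_p$. Such an endomorphism is determined on the locus of smooth curves, where it is multiplication by $2^p$. So the eigenspaces $H^k_{(p)}=\ker(\psi-2^p)$ split $P$.

By Lemma \ref{lem:sigma}, the forms $\pr_2^*\sigma$ and $2\pr_1^*\sigma$ agree on a dense open subset of $\Sigma$, and hence everywhere. The projection formula gives $\psi(\sigma\alpha)=2\sigma\,\psi(\alpha)$.
\end{proof}

\begin{proposition}\label{prop:sym}
$\sH_\Delta(t,q,s)=\sH_\Delta(t,s,q)$.
\end{proposition}

\begin{proof}
Let $h(k,w,p)$ be the coefficient of $t^kq^ws^p$. Lemmas \ref{lem:chl} and \ref{lem:split} give
\[h(k,w,p)=h(k+2j,\,w+2j,\,p+j)\qquad\text{for }j=g-w.\]
The isomorphisms $\IC_{g+j}\cong\IC_{g-j}(-j)$ coming from the polarization give
\[h(k,w,p)=h(k+2j,\,w+j,\,p+2j)\qquad\text{for }j=g-p.\]
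Use the coordinates $(g-\frac k2,\,w-\frac k2,\,p-\frac k2)$. The first symmetry exchanges the first two coordinates, and the second exchanges the first and third. So $h$ is invariant under all permutations. Exchanging the last two coordinates gives $h(k,w,p)=h(k,p,w)$.
\end{proof}

\begin{theorem}\label{thm:main}
The coefficients of $q^ws^p$ in $\sH_\Delta$ and $\sZ_\Delta$ agree whenever $w<\gamma$ or $p<\gamma$. In particular $\MH(\cJ_\Delta)\equiv\sZ_\Delta(t,q,1)\pmod{q^\gamma}$.
\end{theorem}

\begin{proof}
The series $\sZ_\Delta$ is symmetric in $q$ and $s$, so the first claim follows from Propositions \ref{prop:perverse} and \ref{prop:sym}. The coefficient of each $q^w$ in $\sZ_\Delta$ is a polynomial, so we may set $s=1$.
\end{proof}

Since $H^k$ has weights at most $2k$, the theorem gives all Betti numbers in degrees $k<\gamma$. By Lemma \ref{lem:chl} it also gives $\Gr^W_{2w}H^*(\cJ)$ for $w>2g-\gamma$.

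\subsection{The Gonality Gap}
The gap follows by setting $t=-1$. It is just as easy to identify all the correction terms.

\begin{theorem}\label{thm:gap}
With $x=q/(1-q)^2$, we have
\begin{equation}\label{eq:gap}
A_\Delta(x)=B(x)^{2\Area(\Delta)}\sum_{m\geq0}\chi(\cC_\circ^{[m]})\,q^m
\end{equation}
as power series in $q$. In particular $A_\Delta(x)\equiv B(x)^{2\Area(\Delta)}\pmod{x^\gamma}$. That is, for $\delta<\gamma$ and $N=2\Area(\Delta)$, there are exactly $\frac{N}{N-\delta}\binom{N-\delta}{\delta}$ rulings of genus $g-\delta$.
\end{theorem}

\begin{proof}
By \eqref{eq:cells} and Poincar\'e duality,
\[\sH_\Delta(-1,q,1)=\sum_\rho q^{r(\rho)}(1-q)^{2g(\rho)}=(1-q)^{2g}A_\Delta(x).\]
By \eqref{eq:macdonald} and the stratification of $\cC^{[n]}$ by lengths at the $p_i$,
\[\sH_\Delta(-1,1,q)=(1-q)^{2-b}\sum_m\chi(\cC_\circ^{[m]})\,q^m.\]
The left sides agree by Proposition \ref{prop:sym}. Since $B(x)=1/(1-q)$ and $2g-2+b=N$, we get \eqref{eq:gap}. For $0<m<\gamma$, Proposition \ref{prop:interp} gives $\chi(\cC_\circ^{[m]})=\chi(T^{[m]})$, which is zero because $T$ acts without fixed points. The last formula is the coefficient of $x^\delta$ in $B(x)^N$, by Lagrange inversion.
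\end{proof}

\section{Polygons of Lattice Width Two}\label{sec:two}

Suppose now that $\Delta\subset\bR\times[0,2]$. Then $z$ is a morphism $U\to\bP^1$ of degree two on each curve of $\cB$. Write
\[z^*(0)=E_\alpha+E_{\alpha'},\qquad z^*(\infty)=E_\beta+E_{\beta'},\]
where $\alpha=\alpha'$ and $\beta=\beta'$ are allowed. Let $H$ be the set of the remaining indices. They belong to the horizontal edges, so $v_i=(0,\varepsilon_i)$ with $\varepsilon_i=\pm1$ for $i\in H$. Define
\[S_\Delta=\bC[u_1,\dots,u_b]\Big/\Big(u_\alpha u_{\alpha'}-u_\beta u_{\beta'},\ \ (u_i-u_\beta)(u_i-u_{\beta'})\text{ for }i\in H\Big).\]
Define $\sK'_\Delta(t,y)$ in the same way as $\sK_\Delta(t,y)$, using the Koszul homology of the two components of $\mathbf p_1$ on $S_\Delta$.

\begin{theorem}\label{thm:two}
The polynomial $\MH(\cJ_\Delta)$ is the coefficient of $s^g$ in
\[\frac{\sK'_\Delta(t,qs)}{(1-s)(1-t^2q^2s)}.\]
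\end{theorem}

The rest of this section is the proof. We stratify $\cJ$ itself, using several tori in $U$.

\subsection{The Strata}
For $i\in H$ put $c_i=z(E_i)$. These numbers are distinct by genericity. We have $z^*(c_i)=E_i+E_i'$, where $E_i'$ is the closure of $\{z=c_i\}\subset T$. So $E_i'$ is a section, and we write $p_i'$ for the corresponding point. For $I\subset H$ put $\zeta_I=\zeta\prod_{i\in I}(z-c_i)^{-\varepsilon_i}$. Then
\begin{equation}\label{eq:div}
\operatorname{div}\zeta_I=\sum_{i\notin I}\ord_{E_i}(\zeta)\,E_i+\sum_{i\in I}\varepsilon_i(E_\beta+E_{\beta'}-E_i').
\end{equation}
Let $T_I\subset U$ be the complement of the $E_i$ with $i\notin I$ and the $E_i'$ with $i\in I$. The functions $(z,\zeta_I)$ identify $T_I$ with $(\bC^*)^2$. Let $T_I^{\langle m\rangle}\subset T_I^{[m]}$ be the open set of subschemes that $z$ embeds in $\bC^*$.

\begin{lemma}\label{lem:transverse}
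The Hilbert-Chow map $T_I^{\langle m\rangle}\to\Sym^mT_I$ is an isomorphism on cohomology.
\end{lemma}

\begin{proof}
Both spaces map by $z$ to $\Sym^m\bC^*$. Consider the stratum of divisors with multiplicities $\lambda_1,\dots,\lambda_\ell$. Its two reduced preimages are smooth fiber bundles over it, with $m$-dimensional fibers
\[\prod_k\big(\bC[\epsilon]/\epsilon^{\lambda_k}\big)^\times\qquad\text{and}\qquad\prod_k\Sym^{\lambda_k}\bC^*.\]
Each factor has the homotopy type of a circle, and the map has degree $\lambda_k$ on the $k$th circle. So it is an isomorphism on the cohomology of the preimages. Both ambient spaces are rational homology manifolds. In both, the Thom class of the preimage is a positive multiple of the pullback of the Thom class of the stratum. Hence the map identifies the two Gysin spectral sequences.
\end{proof}

Call a monomial $\mu$ in the $u_i$ \emph{standard} if it is divisible neither by $u_\alpha u_{\alpha'}$ nor by $u_i^2$ for any $i\in H$. These are pairwise coprime leading terms of the relations, so the standard monomials form a basis of $S_\Delta$. Let $I(\mu)$ be the set of $i\in H$ such that $u_i$ divides $\mu$. We take $\cJ$ in degree $g$. For a standard monomial $\mu$ with $m=g-|\mu|\geq0$, let
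\[\aj_\mu:\cC^{[m]}\to\cJ,\qquad(Z\subset C)\mapsto I_Z^\vee(\sD_\mu).\]
Let $\cC_\mu\subset\cC^{[m]}$ be the open set where $Z\in T_{I(\mu)}^{\langle m\rangle}$, and put $\cJ_\mu=\aj_\mu(\cC_\mu)$.

\begin{lemma}\label{lem:strata}
The sets $\cJ_\mu$ partition $\cJ$. The map $\aj_\mu$ embeds $\cC_\mu$, and it sends the complement of $\cC_\mu$ into the union of the $\cJ_{\mu'}$ with $|\mu'|>|\mu|$. Moreover $\cC_\mu\to T_{I(\mu)}^{\langle m\rangle}$ is a bundle of affine spaces of dimension $g-m$.
\end{lemma}

\begin{proof}
A subscheme of $C$ is embedded by $z$ exactly when it contains no fiber of $z$. So if $Z\notin\cC_\mu$, then $Z$ contains a fiber, or a point $p_i$ with $i\notin I(\mu)$, or a point $p_i'$ with $i\in I(\mu)$. Move this fiber or point from $Z$ to $\sD_\mu$. All fibers are linearly equivalent to $p_\beta+p_{\beta'}$, so the new divisor is equivalent to $\sD_{\mu'}$ for a standard $\mu'$ with $|\mu'|>|\mu|$. This process terminates. Every sheaf of degree $g$ has a nonzero section and so lies in the image of $\aj_\mu$ for $\mu=1$. Hence the $\cJ_\mu$ cover $\cJ$, and the claim about complements holds.

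For uniqueness, let $Z\in\cC_\mu$ and $F=\aj_\mu(Z)$. Write $\sD_\mu=j(p_\beta+p_{\beta'})+\sD'$ with $\sD'$ effective and $j$ maximal. The subscheme $W=Z+\sD'$ has length at most $g$ and contains no fiber. It therefore imposes independent conditions on $H^0(\omega_C)=z^*H^0(\cO(g-1))$, and so $h^0(I_W^\vee)=1$. It follows that $j$ is the largest integer for which $F\otimes z^*\cO(-j)$ has a nonzero section, and that this section determines $W$. In turn, $\sD'$ consists of the part of $W$ over $0$ and $\infty$, together with those $p_i$, $i\in H$, that lie in $W$. So $F$ determines $\mu$ and $Z$.

The map $\aj_\mu$ is proper, with scheme-theoretic fibers $\bP H^0(I_Z^\vee)$. Through a point of $\cC_\mu$ the fiber is a reduced point, so $\aj_\mu$ embeds $\cC_\mu$.

Finally, the curve of $f\in\cB$ is cut out in $T_I$ by the regular function $f/\zeta$. The space $V/\zeta$ is spanned by $g$ consecutive powers of $z$. So it surjects onto $H^0(\cO_Z)$ whenever $Z\in T_I^{\langle m\rangle}$ and $m\leq g$.
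\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
Let $\bF'\subset\bF$ be generated by the four symbols $\fa_1(\phi)$. Give $\bF'\otimes S_\Delta$ the differential with $(d\fa_1(\theta_1),d\fa_1(\theta_2))=\mathbf p_1$, and let $K$ be its part of length $g$. The Poincar\'e polynomial of $H^*(K)$ is the coefficient in the theorem.

For a monomial $a\in\bF'$, let $a_I$ be obtained by replacing $\zeta$ with $\zeta_I$. This changes $\theta_2$ to another admissible form, and it changes neither $\theta_1$ nor $\theta_1\theta_2$. Let $\aj:\cC^{[g]}\to\cJ$ be the Abel map. For $\mu$ standard, put
\[\Phi(a\mu)=\aj_*\big\langle a_{I(\mu)}\,\big|\,\sD_\mu\big\rangle.\]
After pushing forward to $\cJ$, a current $\langle\,\cdot\mid\sD\rangle$ depends on $\sD$ only through its linear equivalence class on the curves.

We check that $\Phi$ is a chain map, using Lemma \ref{lem:residue}. The residues of $\theta_1$ multiply $\mu$ by $u_\alpha+u_{\alpha'}-u_\beta-u_{\beta'}$, which is the first component of $\mathbf p_1$. They do not change $I=I(\mu)$, and the relation $u_\alpha u_{\alpha'}=u_\beta u_{\beta'}$ matches the equivalence of the fibers over $0$ and $\infty$.

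The symbol $\fa_1(\theta_2)$ occurs at most once in $a$. So after taking its residue, the remaining forms do not depend on $I$. By \eqref{eq:div} and $p_i+p_i'\sim p_\beta+p_{\beta'}$, its residues replace $\mu$ by
\[\sum_{i\notin I}\ord_{E_i}(\zeta)\,u_i\mu+\sum_{i\in I}\varepsilon_i\big((u_\beta+u_{\beta'})u_i-u_\beta u_{\beta'}\big)\frac{\mu}{u_i}.\]
In $S_\Delta$ the expression in parentheses equals $u_i^2$. The sum is therefore $\mu$ times the second component of $\mathbf p_1$, as required.

Let $K_r$ be spanned by the $a\mu$ with $|\mu|=r$, and let $Y_{\geq r}$ be the union of the $\cJ_\mu$ with $|\mu|\geq r$. By Lemma \ref{lem:strata}, the set $Y_{\geq r}$ is closed and $\cJ_\mu$ is smooth of codimension $|\mu|$. For $a=\fa_1(\phi_1)\cdots\fa_1(\phi_m)$, the class induced by $\Phi(a\mu)$ on $\cJ_\mu\cong\cC_\mu$ is the pullback from $\Sym^mT_{I(\mu)}$ of the symmetrization of $\phi_1\boxtimes\dots\boxtimes\phi_m$. By Lemmas \ref{lem:transverse} and \ref{lem:strata}, these classes form a basis of $H^*(\cJ_\mu)$ with the right weights. Lemma \ref{lem:compare} completes the proof. \qed

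\section{Examples}\label{sec:examples}

\subsection{Plane curves}
Let $\Delta=\conv\{(0,0),(d,0),(0,d)\}$ with $d\geq3$, so that $\gamma=d-1$. The variables form three sets of size $d$, and the components of $\mathbf p_j$ are differences of their power sums. Those with $j\leq d$ vanish exactly when the three multisets coincide, so they form a regular sequence. Theorem \ref{thm:main} gives
\[\MH(\cJ_\Delta)\equiv\frac1{(1-t^2q)^{3d-1}}\prod_{j\geq1}\frac{1-t^{2j}q^j}{1-t^{2j}q^{j+1}}\pmod{q^{d-1}}.\]

\begin{proposition}
For plane curves of degree $d\geq3$,
\[A_\Delta(x)=B(x)^{d^2}-3d^2x^{d-1}+O(x^d).\]
So the ranges in Theorems \ref{thm:main} and \ref{thm:gap} cannot be improved in general.
\end{proposition}

\begin{proof}
By \eqref{eq:gap}, we must show that $\chi(\cC_\circ^{[d-1]})=-3d^2$. The nonempty fibers of $\cC_\circ^{[d-1]}\to T^{[d-1]}$ are affine spaces, so we compute the Euler characteristic of the image. A subscheme of length $d-1$ that lies on no line imposes independent conditions on polynomials of degree $d-3$. Such subschemes lie in the image and contribute zero, since $T$ acts on them without fixed points.

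Let $Z\subset T$ be cut out on a line $\ell$ by a form $\phi$ of degree $d-1$. Then $Z$ is in the image exactly when $\phi\psi=f_0$ on the length-three scheme $\ell\cap D$, for some linear form $\psi$. There are three cases.
\begin{itemize}
\item If $\ell$ contains two of the $p_i$, then $\psi=0$. This forces $\ell$ to contain a third, contrary to genericity.
\item If $\ell$ contains exactly one $p_i$, then $\psi$ vanishes there and $\phi(p_i)\in\bC^*$ is free. The contribution is zero.
\item If $\ell$ contains no $p_i$, then the zero of $\psi$ is any point of $\ell\cap T$, and $\phi$ ranges over an affine space. The contribution $\chi(\ell\cap T)$ is $-1$ if $\ell$ avoids the nodes of $D$, and zero otherwise.
\end{itemize}
The lines avoiding the nodes form a two-dimensional torus. Those through the $p_i$ form $3d$ copies of $\bC^*$ in it, meeting in $3d^2$ double points. The complement has Euler characteristic $3d^2$.
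\end{proof}

For $d=4$ this gives $352-48=304$ rational rulings. For $d=5$ the numbers of rulings of cogenus $1,2,3,4$ are $25$, $275$, $1750$ and $7125-75=7050$. All agree with the enumerations in \cite{GHZ}.

\subsection{Unit-edge triangles}
If $b=3$, then $\mathbf p_1$ cuts out the line $u_1=u_2=u_3$, and every $\mathbf p_j$ vanishes on it. So the Koszul homology is a polynomial ring in one variable tensored with an exterior algebra, and
\[\MH(\cJ_\Delta)\equiv\prod_{j\geq1}\frac{(1+t^{2j+1}q^{j+1})^2}{(1-t^{2j}q^j)(1-t^{2j}q^{j+1})}\pmod{q^\gamma}.\]
In particular $H^3(\cJ_\Delta)\neq0$ when $\gamma\geq3$. Take $\Delta=\conv\{(1,0),(d-1,1),(0,d-1)\}$, whose general curve is a smooth plane curve of degree $d$. The Euler characteristic is $2\Area(\Delta)=d^2-3d+3$ by \cite[\S7.2]{GHZ}. The total Betti number is at least the number of partitions of $d-2$, so it grows faster than any power of the number of rational curves.

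\subsection{Relativistic Toda chains}
Suppose that $\Delta\subset\bR\times[0,2]$ has $b=4$ and no horizontal edge. Then $\sK'_\Delta$ comes from the Koszul homology of the single quadric $u_\alpha u_{\alpha'}-u_\beta u_{\beta'}$ on the plane $\mathbf p_1=0$. This plane contains $(1,1,1,1)$, and it lies on the quadric exactly when the $v_i$ form two opposite pairs. Write $h_n$ for the complete symmetric polynomial of degree $n$ in $1,t^2q,t^2q^2$, with $h_n=0$ for $n<0$. Theorem \ref{thm:two} gives
\[\MH(\cJ_\Delta)=\begin{cases}\sum_{j\geq0}(t^2q)^j\,(h_{g-j}+t^3q^2h_{g-j-2})&\text{if $\Delta$ is a parallelogram,}\\[2pt] h_g+t^2q\,h_{g-1}&\text{otherwise.}\end{cases}\]
The two expressions agree at $t=-1$. For $g=2$ they give Example \ref{ex:intro}.

\subsection{Genus two}
The Hilbert series of $S_\Delta$ is $(1-y^2)^{|H|+1}(1-y)^{-b}$. So for any polygon of lattice width two, the number of rational curves is the coefficient of $s^g$ in
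\[\frac{(1-s^2)^{|H|+1}}{(1-s)^b}.\]
Every polygon with two interior points has lattice width two, and the count is then $\binom{b+1}2-|H|-1$. For the polygons labeled 2b, 3b, 2c, 3p and 3q in \cite{GHZ}, the pair $(b,|H|)$ is $(3,0)$, $(4,0)$, $(6,4)$, $(7,3)$ and $(10,6)$. The formula gives $5$, $9$, $16$, $24$ and $48$, the values found there.

\begin{thebibliography}{PSSZ}

\bibitem[Be]{Be} A.~Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. 273 (1986).

\bibitem[Bo]{Bo} F.~Bottacin, \emph{Poisson structures on moduli spaces of sheaves over Poisson surfaces}, Invent. Math. 121 (1995).

\bibitem[BJ]{BJ} E.~Brugall\'e and A.~Jaramillo Puentes, \emph{Polynomiality properties of tropical refined invariants}, Comb. Theory 2 (2022).

\bibitem[CC]{CC} W.~Castryck and F.~Cools, \emph{Linear pencils encoded in the Newton polygon}, Int. Math. Res. Not. (2017), arXiv:1402.4651.

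\bibitem[dCM]{dCM} M.~A. de Cataldo and L.~Migliorini, \emph{The Chow groups and the motive of the Hilbert scheme of points on a surface}, J. Algebra 251 (2002).

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[FM]{FM} L.~Fejes T\'oth and E.~Makai, Jr., \emph{On the thinnest non-separable lattice of convex plates}, Studia Sci. Math. Hungar. 9 (1974).

\bibitem[GK]{GK} A.~Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[GS]{GS} L.~G\"ottsche and W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).

\bibitem[GHZ]{GHZ} T.~Graber, M.~Hu and E.~Zaslow, \emph{Mirror counts of spectral curves}, arXiv:2609.06821.

\bibitem[Ha]{Ha} A.~Harder, \emph{Torus fibers and the weight filtration}, arXiv:1908.05110.

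\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Ka]{Ka} R.~Kawaguchi, \emph{The gonality and the Clifford index of curves on a toric surface}, arXiv:1310.5213.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Lectures on linear series}, in Complex algebraic geometry, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997.

\bibitem[MY]{MY} D.~Maulik and Z.~Yun, \emph{Macdonald formula for curves with planar singularities}, J. Reine Angew. Math. 694 (2014).

\bibitem[Me]{Me} A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[MS]{MS} L.~Migliorini and V.~Shende, \emph{A support theorem for Hilbert schemes of planar curves}, J. Eur. Math. Soc. 15 (2013), arXiv:1107.2355.

\bibitem[Mi]{Mi} G.~Mikhalkin, \emph{Quantum indices and refined enumeration of real plane curves}, Acta Math. 219 (2017).

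\bibitem[Mu]{Mu} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[Na]{Na} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.

\bibitem[Pa]{Pa} T.~Pasquer, \emph{Rational curves of submaximal quantum index}, arXiv:2610.41031.

\bibitem[PSSZ]{PSSZ} W.~Pi, J.~Shen, F.~Si and F.~Zhang, \emph{Cohomological stabilization, perverse filtrations, and refined BPS invariants for del Pezzo surfaces}, arXiv:2406.10004.

\bibitem[Re]{Re} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem[Sa]{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Sc]{Sc} C.~Schnell, \emph{Hodge theory and Lagrangian fibrations on holomorphic symplectic manifolds}, arXiv:2303.05364.

\bibitem[SY]{SY} J.~Shen and Q.~Yin, \emph{Topology of Lagrangian fibrations and Hodge theory of hyper-K\"ahler manifolds}, arXiv:1812.10673.

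\bibitem[YZ]{YZ} S.-T. Yau and E.~Zaslow, \emph{BPS states, string duality, and nodal curves on K3}, Nuclear Phys. B 471 (1996).

\bibitem[Yu]{Yu} Y.~Yuan, \emph{Motivic measures of moduli spaces of 1-dimensional sheaves on rational surfaces}, arXiv:1509.00143.

\end{thebibliography}

\end{document}
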